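\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title[Kawamata--Viehweg vanishing for weak Fano threefolds]{On Kawamata--Viehweg vanishing for Fano and weak Fano threefolds in positive characteristic}
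\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kawamata--Viehweg vanishing theorem, in all degrees and for all klt boundaries, on smooth Fano threefolds in every positive characteristic and on canonical Gorenstein weak Fano threefolds in characteristic $p>5$. In characteristic two, it fails for a nef and big line bundle on a smooth weak Fano threefold.
\end{abstract}

\maketitle

\section{Introduction}
We say that \emph{Kawamata--Viehweg vanishing holds on} a normal projective variety $X$ if $H^i(X,\sO_X(D))=0$ for all $i>0$ whenever $(X,\Delta)$ is a klt pair and $D$ is a $\Q$-Cartier Weil divisor such that $D-(K_X+\Delta)$ is nef and big. This is always the case in characteristic zero. In characteristic $p>0$ there are counterexamples, even among smooth Fano varieties (see \cite{Ray78}, \cite{CT18}, \cite{Tot19}, \cite{WW26}). This paper concerns threefolds whose anti-canonical divisor is nef and big.

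First, we consider a smooth Fano threefold $X$. Building on work of Shepherd-Barron, Kawakami \cite[Theorem 1.1]{Kaw21} proved that $H^1(X,\sO_X(-L))=0$ for every nef Cartier divisor $L$ with $\nu(X,L)>1$. Kawakami--Tanaka \cite{KT25}, \cite{KT24} later obtained Kodaira and Akizuki--Nakano vanishing for ample Cartier divisors. For $p>2$ and $\rho(X)>1$, they also allowed ample $\Q$-divisors with simple normal crossing fractional part \cite[Theorem F]{KT24}. We remove the restrictions on the characteristic and on the boundary.

\begin{thm}[Theorem \ref{fano}]\label{introfano}
Let $X$ be a smooth Fano threefold over an algebraically closed field of characteristic $p>0$ and $A$ be a nef and big $\Q$-divisor on $X$. Then $H^i(X,\sO_X(K_X+\lceil A\rceil))=0$ for all $i>0$. In particular, Kawamata--Viehweg vanishing holds on $X$.
\end{thm}

Nothing is assumed about the singularities of the fractional part of $A$. Kawamata--Viehweg vanishing on smooth del Pezzo surfaces is due to Cascini--Tanaka \cite[Appendix]{CT18}.

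Next, we turn to weak Fano threefolds. For $p>5$, Kawakami--Tanaka \cite{KT26} extended the vanishing of $H^1(X,\sO_X(-L))$ to them, and deduced $H^i(X,\sO_X)=0$ for $i>0$ in the smooth case. Their theorems do not cover $H^2(X,\sO_X(-L))$ for a general nef and big $L$. Jiang \cite[Theorem 1.3]{Jia26} proved Kawamata--Viehweg vanishing on all threefolds of Fano type when $p$ exceeds an unspecified constant. Our main result is the full vanishing theorem for every $p>5$.

\begin{thm}[Theorem \ref{weak}]\label{introweak}
Let $X$ be a projective threefold with canonical singularities over an algebraically closed field of characteristic $p>5$. Suppose that $-K_X$ is a nef and big Cartier divisor. Then Kawamata--Viehweg vanishing holds on $X$, and on every normal projective threefold obtained from $X$ by a birational contraction.
\end{thm}

Together with \cite[Theorem B]{KT26}, this shows that every nef Cartier divisor $L$ on $X$ satisfies $H^i(X,\sO_X(L))=0$ for $i>0$ and $H^i(X,\sO_X(-L))=0$ for $i<\nu(X,L)$.

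The proof alternates between running a $D$-MMP and replacing $D$ with $D+K_X$. The second operation is controlled by the generic anti-canonical member, which we show to be birational to a K3 surface. On a K3 surface, the vanishing that we need can fail for $p>5$ only if $p=7$ and the surface is superspecial. A monodromy argument excludes this failure for the generic anti-canonical member.

Finally, we show that Theorem \ref{introweak} needs an assumption on $p$, and that ``Fano'' cannot be weakened to ``weak Fano'' in Theorem \ref{introfano}. If boundaries are allowed, this is seen from the product of $\PP^1$ with a surface of \cite[Theorem 4.2]{CT19}. The following example needs no boundary.

\begin{thm}[Theorem \ref{counter}]
In characteristic two, there exist a smooth weak Fano threefold $X$ and a nef and big Cartier divisor $L$ on $X$ such that $H^2(X,\sO_X(-L))\neq0$.
\end{thm}

We do not know whether Theorem \ref{introweak} holds for $p=3$ or $p=5$.

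\begin{notation}
Unless stated otherwise, the base field $k$ is algebraically closed of characteristic $p>0$. Boundaries have rational coefficients, and we follow \cite{Kol13} for singularities of pairs. For a $\Q$-divisor $D$, we write $\{D\}=D-\lfloor D\rfloor$ and $H^i(X,D)=H^i(X,\sO_X(\lfloor D\rfloor))$, and similarly for $h^i$ and $\chi$. The relation $D\sim D'$ means that $D-D'$ is a principal divisor. A projective variety $X$ is \emph{of Fano type} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. A \emph{contraction} is a projective morphism $f\colon X\to Y$ with $f_*\sO_X=\sO_Y$. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. K3 surfaces are smooth, and $F$ is the absolute Frobenius morphism.
\end{notation}

\section{Preliminaries}
In this section, we collect the general results used later.

For $p>5$, we use the three-dimensional MMP (\cite{HX15}, \cite{Bir16}, \cite{BW17}) in the following form. A klt pair has a small $\Q$-factorialization, and a canonical threefold has a crepant $\Q$-factorial terminal model. On a $\Q$-factorial threefold of Fano type, every divisor has a terminating MMP, also over a base, and every nef divisor is semiample. Being of Fano type is preserved by birational contractions. A semiample $\Q$-divisor can be absorbed into a klt boundary \cite[Theorem 1]{Tan17}.

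The relative Kawamata--Viehweg theorem holds for every projective morphism from an excellent klt surface pair onto a base of positive dimension (\cite[Theorem 10.4]{Kol13}, \cite[Theorem 3.3]{Tan18}). We call this \emph{relative vanishing for surfaces}.

\begin{thm}[{\cite[Theorems 3 and 19]{BK23}}]\label{BK}
Let $(Z,\Delta)$ be a three-dimensional dlt pair and $p>5$.
\begin{enumerate}
\item $Z$ has rational singularities, the components of $\lfloor\Delta\rfloor$ are normal, and $\sO_Z(D)$ is Cohen--Macaulay for every $\Q$-Cartier Weil divisor $D$.
\item Let $a\colon W\to Z$ be a log resolution and $D_W\sim_{\Q}K_W+\Gamma$ be a Cartier divisor, where $\lfloor\Gamma\rfloor=0$ and $a_*\Gamma\leq\Delta$. Then $R^ia_*\sO_W(D_W)=0$ for $i>0$.
\end{enumerate}
\end{thm}

\begin{lem}[cf.~{\cite[Section 8]{Jia26}}]\label{compare}
Let $p>5$ and $\phi\colon Z\dashrightarrow Z'$ be a birational contraction of normal projective threefolds. Suppose that $(Z,\Delta)$ and $(Z',\phi_*\Delta)$ are klt. Let $D\sim_{\Q}K_Z+\Delta$ be a Weil divisor and $D'=\phi_*D$. If $a^*D\geq b^*D'$ on a common log resolution $a\colon W\to Z$, $b\colon W\to Z'$, then $H^i(Z,D)\simeq H^i(Z',D')$ for all $i$.
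\end{lem}
\begin{proof}
Write $K_W+\Delta_W=a^*(K_Z+\Delta)$ and put $D_W=\lceil a^*D-\Delta_W\rceil$. Then $D_W\sim_{\Q}K_W+\Gamma$ with $\lfloor\Gamma\rfloor=0$, $a_*\Gamma=\Delta$, and $b_*\Gamma=\phi_*\Delta$. Moreover, $a_*D_W=D$, $b_*D_W=D'$, and $D_W\geq\lfloor a^*D\rfloor\geq\lfloor b^*D'\rfloor$. By Theorem \ref{BK}, we get $Ra_*\sO_W(D_W)=\sO_Z(D)$ and $Rb_*\sO_W(D_W)=\sO_{Z'}(D')$.
\end{proof}

\begin{lem}\label{irreg}
Let $Z$ be a threefold of Fano type and $p>5$. If $H^2(Z,\sO_Z)=0$, then $H^1(Z,\sO_Z)=0$.
\end{lem}
\begin{proof}
The Picard scheme is smooth by assumption. It is zero-dimensional because $Z$ is normal and rationally chain connected \cite{GNT19}.
\end{proof}

Let $V$ be a normal projective variety over a field of characteristic $p$ and $A$ be a big $\Q$-Cartier Weil divisor. We put
\[
\sB_V(A)=F_*\sO_V(-pA)/\sO_V(-A).
\]
Its local sections are rational functions modulo $p$-th powers, and $H^0(V,\sB_V(A))$ is the kernel of $H^1(V,-A)\to H^1(V,-pA)$.

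\begin{lem}[{\cite[II.6.1]{Kol96}, \cite[Section 1]{Mad16}}]\label{cover}
Suppose that $H^1(V,-A)\neq0$ and $H^1(V,-p^eA)=0$ for $e\gg0$. Then $H^0(V,\sB_V(p^eA))\neq0$ for some $e\geq0$. For this $e$, there is a finite purely inseparable morphism $\pi\colon T\to V$ of degree $p$ from a normal variety such that
\[
K_T+C\sim\pi^*(K_V-(p-1)p^eA)\quad\text{for some } C\geq0.
\]
\end{lem}

Here the cited construction is applied over the regular locus, $T$ is the normalization of $V$ in the resulting field, and $C$ is the conductor.

\begin{lem}\label{surface}
Let $S$ be a regular projective surface over a field of characteristic $p>5$ such that $-K_S$ is pseudo-effective. Then $H^1(S,-L)=0$ for every semiample and big Cartier divisor $L$.
\end{lem}
\begin{proof}
Relative vanishing for surfaces, Serre vanishing, and duality give $H^1(S,-mL)=0$ for $m\gg0$. If $H^1(S,-L)\neq0$, then Lemma \ref{cover} yields a $\Q$-factorial surface $T$ on which $-(K_T+3\pi^*L)$ is big. However, $K_T+3M$ is pseudo-effective for every nef and big Cartier divisor $M$ \cite[Proposition 2.2]{KT26}.
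\end{proof}

\section{Kawamata--Viehweg vanishing for smooth Fano threefolds}
In this section, $p$ is arbitrary and $X$ is a smooth Fano threefold. We contract the boundary and then use a quasi-$F$-splitting on the resulting singular threefold.

On a smooth variety, put $\sB_m=F_*W_m\sO/F(W_m\sO)$ and $\mathcal{Q}_m=F_*W_m\sO/p$. These are locally free sheaves, and there are exact sequences (see \cite[Section 3]{KTTWYY})
\begin{gather}
0\to\sO\to\mathcal{Q}_m\to\sB_m\to0,\label{q1}\\
0\to F_*\sB_{m-1}\to\mathcal{Q}_m\to F_*\sO\to0,\label{q2}\\
0\to F_*\sB_{m-1}\to\sB_m\to\sB_1\to0.\label{q3}
\end{gather}
The variety is \emph{quasi-$F$-split} if \eqref{q1} splits for all large $m$.

\begin{thm}[{\cite[Theorem B]{KT25}, \cite[Theorems B and E]{KT24}}]\label{KT}
Kodaira vanishing holds on $X$. If $\rho(X)>1$, then $X$ is quasi-$F$-split.
\end{thm}

We call a prime divisor $E$ on a smooth threefold \emph{special} if $(E,\sO_E(-E))$ is $(\PP^2,\sO(2))$ or $(Q,\sO(1))$ for a normal quadric $Q\subset\PP^3$. By \cite[(1.1) Main Theorem]{Kol91}, a birational $K$-negative extremal contraction of a smooth projective threefold either contracts a special divisor to a point, or is the blow-up of a smooth threefold along a point or a smooth curve.

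\begin{defn}
Let $V$ be a smooth projective threefold with a birational morphism $X\to V$, and $P$, $N$ be $\Q$-divisors on $V$. We say $(V,P,N)$ is \emph{admissible} if
\begin{enumerate}
\item $P$ is nef and big, and $-K_V\cdot C>0$ for every $P$-trivial curve $C$,
\item $P+N$ is integral, $\lfloor N\rfloor=0$, and every component of $N$ is covered by $P$-trivial curves.
\end{enumerate}
\end{defn}

The cone of curves of $V$ is spanned by finitely many curves, since this holds for $X$. Hence $mP-K_V$ is ample for $m\gg0$. Every component $E$ of $N$ is the exceptional divisor of a $P$-trivial extremal ray. To see this, write $P$ as the sum of an ample and an effective $\Q$-divisor. It follows that $E$ is negative on a $P$-trivial curve through a general point of $E$, and hence on a $P$-trivial extremal ray.

\begin{lem}\label{step}
Let $(V,P,N)$ be admissible and $f\colon V\to V'$ be the contraction of a $P$-trivial extremal ray, with exceptional divisor $E$. Suppose that $E$ is not special or that $P|_E\not\equiv0$. Then $(V',P',N')=(V',f_*P,f_*N)$ is admissible and $P+N=f^*(P'+N')$.
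\end{lem}
\begin{proof}
The morphism $f$ is the blow-up of a smooth center $\Gamma$ on a smooth threefold, and $P=f^*P'$. Write $K_V=f^*K_{V'}+aE$ with $a\in\{1,2\}$. If $C\neq\Gamma$ is a $P'$-trivial curve, then its strict transform shows that
\begin{equation}\label{degree}
-K_{V'}\cdot C\geq1,\qquad\text{and}\qquad -K_{V'}\cdot C\geq1+a\ \text{ if } C\cap\Gamma\neq\emptyset.
\end{equation}
Suppose that $\Gamma$ is a $P'$-trivial curve with $-K_{V'}\cdot\Gamma\leq0$. We argue as in \cite{MM83}. The divisor $-K_V|_E$ is ample, so $0<K_V^2\cdot E=-K_{V'}\cdot\Gamma+2-2g(\Gamma)$ and $\Gamma\simeq\PP^1$. Its normal bundle is $\sO(u)\oplus\sO(v)$ with $u+v\leq-2$. The two corresponding sections of $E$ have anti-canonical degrees $2+u$ and $2+v$. Thus $u=v=-1$ and $E$ is special, a contradiction. Therefore $(V',P',N')$ is admissible.

Let $E'$ be a component of $N'$ containing $\Gamma$, and $R'$ be a $P'$-trivial extremal ray with exceptional divisor $E'$. Every point of $E'$ lies on a curve in $R'$ of anti-canonical degree at most two. Hence $\Gamma$ is a curve by \eqref{degree}, and no other curve of degree one in $R'$ meets it. It follows that either $R'$ contracts $E'\simeq\PP^2$ to a smooth point, or $R'$ contracts $E'$ to a curve and $\Gamma$ is a fiber. In both cases, $E'$ is smooth and $\Gamma$ spans $R'$, so $E'$ is unique. Therefore $\mu=\operatorname{mult}_{\Gamma}N'$ lies in $[0,1)$. If $\delta\in[0,1)$ is the coefficient of $E$ in $N$, then $P+N=f^*(P'+N')+(\delta-\mu)E$. Since $\delta-\mu$ is an integer, it is zero.
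\end{proof}

\begin{thm}\label{fano}
Let $A$ be a nef and big $\Q$-divisor on $X$. Then $H^i(X,K_X+\lceil A\rceil)=0$ for all $i>0$.
\end{thm}
\begin{proof}
Put $L=\lceil A\rceil$. If $\rho(X)=1$, then $L$ is ample. By Theorem \ref{KT}, we may therefore assume that $X$ is quasi-$F$-split.

The divisors $0\leq N\leq L-A$ such that $P=L-N$ is nef form a nonempty rational polytope. Choose a vertex $N$ with the smallest sum of coefficients. Then each component of $N$ is negative on some $P$-trivial extremal ray, so $(X,P,N)$ is admissible. We apply Lemma \ref{step} as long as possible. This does not change the cohomology of $K+P+N$, because $Rf_*\omega_V=\omega_{V'}$. We reach an admissible triple $(V,P,N)$ such that the exceptional divisors $E_1,\dots,E_s$ of the $P$-trivial rays are special and $P|_{E_j}\equiv0$. We again write $L=P+N$.

The $E_j$ are disjoint, since $-E_j|_{E_j}$ is ample and every effective Cartier divisor on a plane or a normal quadric is nef. Thus $P-\varepsilon\sum E_j$ is ample for $0<\varepsilon\ll1$. As $P|_{E_j}\sim_{\Q}0$, Keel's theorem \cite[Theorem 0.2]{Kee99} shows that $P$ is semiample. Its contraction $g\colon V\to Z$ contracts exactly the $E_j$, and $L_Z=g_*L$ is an ample $\Q$-Cartier Weil divisor.

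Write $N=\sum\delta_jE_j$. Since $L|_{E_j}\equiv\delta_jE_j|_{E_j}$, either $\delta_j=0$, or $E_j\simeq\PP^2$ and $\delta_j=1/2$. Accordingly, $(K_V+L)|_{E_j}$ is $\sO(-1)$ or $\sO_{\PP^2}(-2)$. Hence $(K_V+L-nE_j)|_{E_j}$ has no higher cohomology for $n\geq0$ and no sections for $n<0$. By the theorem on formal functions,
\[
Rg_*\sO_V(K_V+L)=\sO_Z(K_Z+L_Z).
\]
As in \cite{Kol91}, the point $g(E_j)$ is either formally the vertex of the cone over the Veronese surface, or a hypersurface singularity with quadratic part $xy+zw$ or $xy+z^2$. In the latter case, $L_Z$ is Cartier there. Thus $Z$ is $F$-pure (by Fedder's criterion for the hypersurfaces), and all the sheaves $\sO_Z(nL_Z)$ are Cohen--Macaulay. By Serre duality, it remains to show $H^i(Z,-L_Z)=0$ for $i\leq2$.

We follow the argument of \cite{NY21} and \cite[Theorem 3.15]{KTTWYY}. Let $\iota\colon U\to Z$ be the inclusion of the smooth locus. Outside a subset of codimension two, $U$ is an open subset of $X$. Hence \eqref{q1} splits on $U$ for all $m\geq m_0$, for some $m_0$. For a locally free sheaf $\mathcal{E}$ on $U$, put $\mathcal{E}\langle e\rangle=\iota_*(\mathcal{E}\otimes\sO_U(-p^eL_Z))$. By $F$-purity, $\sB_1\langle e\rangle$ is locally a direct summand of $F_*(\sO\langle e+1\rangle)$, so it is Cohen--Macaulay. Since $R^1\iota_*$ kills the restrictions of maximal Cohen--Macaulay sheaves, induction on $m$ shows that \eqref{q2} and \eqref{q3} remain exact after applying $\langle e\rangle$.

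Fix $i\leq2$. Serre vanishing, duality, and \eqref{q3} give $H^i(\sO\langle e\rangle)=H^i(\sB_{m_0}\langle e\rangle)=0$ for $e\gg0$. For $m>m_0$, we have the exact sequence
\[
0\to F_*(\sB_{m-1}\langle e+1\rangle)\to\sO\langle e\rangle\oplus\sB_m\langle e\rangle\to F_*(\sO\langle e+1\rangle)\to0.
\]
Decreasing $e$ and increasing $m$ one step at a time, we obtain $H^i(\sO\langle0\rangle)=0$.
\end{proof}

\section{Kawamata--Viehweg vanishing on K3 surfaces}
In this section, we assume $p>5$ and study Weil divisors on birational contractions of a K3 surface $S$.

\begin{defn}
A $\Q$-divisor $A$ on $S$ is \emph{of Weil type} if it is the pullback of a Weil divisor $\bar A$ by a birational morphism $S\to\bar S$ to a normal projective surface. We say $(S,A)$ is \emph{bad} if, in addition, $A$ is nef and big and $H^1(S,A)\neq0$.
\end{defn}

The surface $\bar S$ has rational double points. Relative vanishing for surfaces and duality give $H^i(S,A)=H^i(\bar S,\bar A)$. In this section, we take $S\to\bar S$ to be the contraction of $\Supp\{A\}$.

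The divisor $\{A\}$ has integral degree on each of its components. On a configuration of type $D$ or $E$, the fundamental cycle has degree $-1$ on one curve and degree zero on the others, so that curve would have an integral coefficient. Hence each connected component of $\Supp\{A\}$ is a chain $E_1,\dots,E_{r-1}$. For a suitable orientation, the coefficient of $E_j$ is $\{jb/r\}$, where $1\leq b\leq r/2$ and $\gcd(b,r)=1$. We call the collection of these pairs $(r_i,b_i)$ the \emph{basket} of $A$. The Riemann--Roch theorem on $S$ gives
\begin{equation}\label{RR}
\chi(S,tA)=2+\frac{t^2A^2}{2}-\sum_i\frac{tb_i(r_i-tb_i)}{2r_i}\qquad(t=1,2).
\end{equation}

\begin{lem}\label{small}
If $(S,A)$ is bad, then $\chi(S,A)<0$, $\rho(S)=22$, and
\[
A^2\leq\frac{4}{(p-1)^2(p-3)}\leq\frac1{36}.
\]
\end{lem}
\begin{proof}
We have $H^1(\bar S,-\bar A)\neq0$ by duality, and $H^1(\bar S,-p^e\bar A)=0$ for $e\gg0$ by \cite[Lemma 2.4]{Kaw21}. Take $e$ and $\pi\colon T\to\bar S$ as in Lemma \ref{cover}. If $\bar A$ were effective, then $\sB_{\bar S}(p^e\bar A)$ would be a subsheaf of $F_*\sO_{\bar S}/\sO_{\bar S}$, which has no sections since $H^1(\bar S,\sO_{\bar S})=0$ (cf.~\cite{Eno23}). Thus $h^0(S,A)=h^2(S,A)=0$ and $\chi(S,A)<0$.

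On the minimal resolution $\tilde T$ of $T$, the divisor $-K_{\tilde T}-(p-1)p^e\pi^*\bar A$ is $\Q$-effective. So $\tilde T$ is birationally ruled, and $\rho(S)=22$ by \cite{Shi74}. Since $p-1>3$, we have $\tilde T\not\simeq\PP^2$. Let $C\subset S$ be the strict transform of the image of a general fiber of a $\PP^1$-fibration on $\tilde T$. Then $A\cdot C\leq2/(p-1)$.

As $\pi$ is purely inseparable, the rational curves $C$ become the general fibers of a fibration on a blow-up of $S$. These fibers are singular because $S$ is not ruled. By Tate's theorem on genus change \cite{Tat52}, their arithmetic genus is at least $(p-1)/2$. Thus $C^2\geq p-3$, and the Hodge index theorem gives the inequality.
\end{proof}

If $\rho(S)=22$, then the discriminant group of $\Pic(S)$ is $(\Z/p\Z)^{2\sigma}$ with $\sigma\geq1$ \cite{Art74}. The surface is \emph{superspecial} if $\sigma=1$, and such a surface is unique up to isomorphism \cite[Corollary 7.14]{Ogu79}. For $p>19$, the next proposition also follows from the lifting results of \cite{Kaw22}.

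\begin{prop}\label{K3}
If $(S,A)$ is bad, then $p=7$, $S$ is superspecial, and every $\gamma\in\Aut(S)$ with $\gamma^*A\sim A$ satisfies $\gamma^2=\mathrm{id}$.
\end{prop}
\begin{proof}
\emph{Step 1. We may assume that $(S,2A)$ is not bad and that $\Cl(\bar S)$ has no $\ell$-torsion for $\ell=2,3$.}

If $(S,2A)$ is bad, we replace $A$ with $2A$. If $\Cl(\bar S)[\ell]\neq0$, this group defines a connected Galois cover $\bar S'\to\bar S$ of $\ell$-power degree, \'etale over the smooth locus. Every automorphism of $\bar S$ lifts to $\bar S'$. The minimal resolution $S'$ of $\bar S'$ has trivial canonical divisor, and $H^1(S,A)$ is a direct summand of $H^1(S',A')$ for the pullback $A'$ of $A$. Hence $S'$ is not an abelian surface, and $(S',A')$ is a bad pair.

The assertion for $(S',A')$ implies that for $(S,A)$. Indeed, a blow-up $S^+$ of $S'$ maps to $S$ with degree prime to $p$. So, up to scaling by a unit, $\Pic(S)\otimes\Z_p$ is an orthogonal summand of $\Pic(S^+)\otimes\Z_p$, and $\sigma(S)\leq\sigma(S')$. Each replacement at least doubles $A^2$, so the process stops by Lemma \ref{small}.

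\emph{Step 2. We list the possible baskets.}

Let $R$ be the lattice spanned by the components of $\{A\}$, of rank $n=\sum(r_i-1)$. Let $s_\ell$ be the number of indices $i$ with $\ell\mid r_i$. For $\ell=2,3$, Step 1 and the Kummer sequence embed $R/\ell R$ in the nondegenerate $22$-dimensional space $H^2(S,\mu_\ell)$. The radical of $R/\ell R$ has dimension $s_\ell$, so $n+s_\ell\leq22$. Using \eqref{RR} as in the basket computations of \cite{CC08}, we get
\[
10\leq6-4\chi(S,A)+\chi(S,2A)=\sum b_i\leq\sum\Big\lfloor\frac{r_i}2\Big\rfloor=\frac{n+s_2}2\leq11.
\]
Thus $\chi(S,A)=-1$. Moreover, $b_i=\lfloor r_i/2\rfloor$ with at most one exception $(r,b)$, for which $b=\lfloor r/2\rfloor-1$. A non-exceptional $r_i$ is $2$ or odd. Let $q_1\leq\dots\leq q_m$ be the odd ones and put $\tau=\sum1/q_j\leq m/3$. By Lemma \ref{small} and \eqref{RR},
\begin{equation}\label{window}
0<4A^2=\sum_i\Big(r_i-\frac{(r_i-2b_i)^2}{r_i}\Big)-24\leq\frac19.
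\end{equation}

Suppose that there is no exception. If $\sum b_i=11$, then $4A^2=m-\tau-2$, and \eqref{window} forces $m=3$. If $\sum b_i=10$, then $4A^2=m-\tau-4$ and $\sum q_j\leq20+m$. Here \eqref{window} forces $m=6$, because $\tau\geq1$ when $m=5$. In both cases $4A^2=m/3-\tau$, which is zero or at least $2/15$. This contradicts \eqref{window}.

So there is an exception. Then $\sum b_i=10$ and $n+s_2=22$, and hence $s_3\leq s_2$. Put $d=r-2b$. Either $d=2$ and $4\mid r$, or $d=3$, $r\geq5$, and $\gcd(r,6)=1$. If $u$ is the number of indices with $r_i=2$, then
\[
4A^2=m+d-4-\tau-\frac{d^2}{r},\qquad 2u+r+\sum q_j=20+m+d.
\]
The Cauchy--Schwarz inequality gives $\tau+d^2/r\geq(m+d)^2/(20+m+d)$, so $m+d\geq6$. By \eqref{window} and $\tau\leq m/3$, the pair $(r,m)$ is one of the four below, and \eqref{window} leaves the listed solutions.
\[
\begin{array}{c|c|c|l}
(r,m)&\text{range of }\tau&\sum q_j&(q_j)\\ \hline
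(4,4)&[8/9,1)&\leq22&(3,3,5,9),\ (3,3,5,11),\ (3,3,7,7),\\
&&&(3,3,7,9),\ (3,5,5,5)\\
(5,3)&[4/45,1/5)&\leq21&\text{none}\\
(5,4)&[49/45,6/5)&\leq22&(3,3,3,7),\ (3,3,3,9),\ (3,3,3,11)\\
(7,3)&[38/63,5/7)&\leq19&(3,5,7),\ (3,5,9),\ (3,5,11),\ (3,7,7)
\end{array}
\]
Exactly five of these satisfy $s_3\leq s_2$. We list them, marking the exception by a star, together with the invariants of the lattice $\Lambda=\Z\lfloor A\rfloor\oplus R$. Note that $|\det\Lambda|=A^2\prod r_i$.
\[
\begin{array}{c|l|c|c|c}
&(r_i)&A^2&\operatorname{rank}\Lambda&|\det\Lambda|\\ \hline
\mathrm{(a)}&2,3,3,4^*,7,7&1/84&21&42\\
\mathrm{(b)}&2,2,3,5,7,7^*&1/105&21&28\\
\mathrm{(c)}&2,3,7,7,7^*&1/42&22&49\\
\mathrm{(d)}&2,2,3,4^*,5,5,5&1/60&20&100\\
\mathrm{(e)}&2,2,2,3,3,3,5^*,7&1/70&20&108
\end{array}
\]

\emph{Step 3. We conclude.}

For $p\geq11$, Lemma \ref{small} gives $A^2\leq1/200$. Hence $p=7$. In each case, the intersection form on $\Lambda$ has rank at least $20$ modulo $7$. Thus $22-2\sigma\geq20$, and $S$ is superspecial.

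In cases (d) and (e), $\det\Lambda$ is prime to $p$, so $c_1$ maps a basis of $\Lambda$ to a basis of $H^1(S,\Omega^1_S)$. The deformation space of $S$ is $\operatorname{Spf}W(k)[[t_1,\dots,t_{20}]]$, and a line bundle imposes one equation, whose linear part modulo $p$ is given by its first Chern class \cite{Del81}. Hence $S$ lifts formally to $W(k)$ together with $\Lambda$. Since $\Lambda$ contains a nef and big class, this lifting is algebraizable as an algebraic space (see \cite[Section 3]{MP15}). Each component $E$ of $\{A\}$ lifts because $H^1(S,E)=0$. We obtain a nef and big divisor of Weil type with $\chi=-1$ on a K3 surface in characteristic zero. This contradicts the Kawamata--Viehweg theorem.

In cases (a), (b), and (c), each pair $(r_i,b_i)$ occurs at most twice, so $\gamma^2$ preserves every chain. It also preserves the coefficients of $\{A\}$, and hence every component. Thus $\gamma^2$ is trivial on $\Lambda$. The orthogonal complement of $\Lambda$ in $\Pic(S)$ has rank at most one, so $\gamma^2$ is trivial on $\Pic(S)\otimes\Q_\ell=H^2(S,\Q_\ell(1))$. The action of $\Aut(S)$ on this space is faithful \cite[Theorem 1.4]{Keu16}.
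\end{proof}

We also need two statements about divisors that are not big.

\begin{lem}\label{torsion}
If $A$ is of Weil type and $p^eA\sim0$ for some $e\geq0$, then $H^1(S,A)=0$.
\end{lem}
\begin{proof}
We may assume $A\not\sim0$, so that $h^1(S,A)=-\chi(S,A)$. Every $r_i$ is a power of $p\geq7$ and $\sum(r_i-1)\leq21$. Hence the basket has at most three elements and $\sum r_i\leq24$. Since $b_i(r_i-b_i)<r_i^2/4$, formula \eqref{RR} gives $\chi(S,A)>-1$.
\end{proof}

\begin{lem}\label{elliptic}
Let $h\colon S\to\PP^1$ be an elliptic fibration and $A$ be a divisor of Weil type, numerically equivalent to a positive multiple of a fiber. Suppose that $\sL=\sO_S(\lfloor A\rfloor)$ has finite order $n$ on the generic fiber, with $p\nmid n$. Then $R^1h_*\sL$ is torsion-free and $H^1(\PP^1,h_*\sL)=0$.
\end{lem}
\begin{proof}
For the first assertion, we work near a fiber $\Phi$ and show that every nonzero $s\in H^0(\Phi,\sL|_\Phi)$ extends. Let $\Phi_1<\Phi$ be the largest effective divisor on which $s$ vanishes. Then $s$ is a section of $\mathcal{M}=\sL(-\Phi_1)$ over $\Phi-\Phi_1$ that is nonzero on each reduced component. So $G=\Phi_1+\{A\}$ has nonpositive degree on each component of $\Phi-\Phi_1$.

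Let $t$ be maximal with $G\geq t\Phi$. Then $t<1$, and every component of $\Phi$ outside $\Supp(G-t\Phi)$ is a component of $\Phi-\Phi_1$. Such a component cannot meet $G-t\Phi$. As $\Phi$ is connected, we get $G=t\Phi$. Thus $\mathcal{M}$ is numerically trivial on $\Phi$, we have $\Phi-\Phi_1\geq\Phi_{\mathrm{red}}$, and $s$ trivializes $\mathcal{M}$ on $\Phi_{\mathrm{red}}$.

Since $h$ has no multiple fibers, $\mathcal{M}^{\otimes n}$ is trivial near $\Phi$. Proper base change for $\mu_n$ shows that $\mathcal{M}$ itself is trivial near $\Phi$. Subtracting from $s$ a suitable section of $\mathcal{M}\subset\sL$, we can enlarge $\Phi_1$. By repeating this, we see that $s$ extends.

For the second assertion, we may assume $h_*\sL\neq0$. Then $A\sim\sum t_j\Phi_j$ for distinct fibers $\Phi_j$, with $\sum t_j>0$, and $h_*\sL$ is invertible of degree $\sum\lfloor t_j\rfloor$. Each $\Phi_j$ has a component outside $\Supp\{A\}$. If $m_j$ is its multiplicity, then $\{t_j\}\leq1-1/m_j$. The fibers of types $\mathrm{I}_a^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$, $\mathrm{II}^*$ have multiplicities at most $2$, $3$, $4$, $6$ and Euler numbers at least $6$, $8$, $9$, $10$, respectively. The other fibers are reduced. Hence $\sum\{t_j\}\leq e(S)/12=2$, and $\sum\lfloor t_j\rfloor>-2$.
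\end{proof}

\section{Anti-canonical members of weak Fano threefolds}\label{secelephant}
In this section, $p>5$ and $X$ is a projective $\Q$-factorial terminal threefold such that $H=-K_X$ is a nef and big Cartier divisor. Note that $X$ is Gorenstein and has isolated singularities. Let $\bP=|H|$ and $\kappa=k(\bP)$, and let $\varphi\colon X\dashrightarrow W$ be the anti-canonical map onto its image.

The following theorem is due to Shokurov \cite{Sho79} and Reid \cite{Rei83} in characteristic zero, and Steps 1--3 below adapt their argument. The use of generic members follows Tanaka's treatment of smooth Fano threefolds \cite{Tan23}.

\begin{thm}\label{elephant}
We have $\dim\bP\geq3$, and $d\varphi$ has rank at least two at a general point. The generic member $S_X\subset X_\kappa$ of $|H|$ is geometrically normal, and its minimal resolution $S$ is a smooth K3 surface over $\kappa$.
\end{thm}
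\begin{proof}
\emph{Step 1. We have $H^3=2g-2$ and $h^0(X,H)\geq g+2$ for an integer $g\geq2$.}

By \cite[Theorem A]{KT26}, $H^1(X,-L)=0$ for every nef and big Cartier divisor $L$. Duality gives $H^i(X,\sO_X)=H^i(X,H)=0$ for $i\geq2$, and $H^1(X,\sO_X)=0$ by Lemma \ref{irreg}. The cubic polynomial $\chi(X,mH)$ changes sign under $m\mapsto-1-m$ and has value one at $m=0$. Hence $\chi(X,H)=H^3/2+3$.

\emph{Step 2. The system $|H|$ is not composed with a pencil.}

Suppose otherwise. Since $X$ has rational singularities and $H^1(X,\sO_X)=0$, the pencil is linear. So $H\sim mE+\Gamma$, where $E$ is a mobile prime divisor, $\Gamma\geq0$, and $m\geq g+1$. For Weil divisors, put $(D,D')=H\cdot D\cdot D'$. This is an integer because $X$ has isolated singularities, and it is nonnegative for distinct prime divisors.

From $2g-2\geq m(H,E)>0$ we get $(H,E)=1$, and then $(E,E)=0$ and $(E,\Gamma)=1$. Thus $\Gamma$ has a component $G$ of multiplicity one with $(E,G)=1$. It suffices to show $(G,G)\geq-2$, for then
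\[
2g-2\geq m+(H,G)\geq2m-2\geq2g.
\]
Let $\tilde G$ be the minimal resolution of the normalization of $G$. Adjunction gives $(G,G)\geq H\cdot(K_{\tilde G}+H)$, so we may assume that $\tilde G$ is birationally ruled. If $H$ is big on $\tilde G$, then $H^1(\tilde G,K_{\tilde G}+H)=0$ by \cite[Lemma 2.7]{Kaw21}. Hence $H\cdot(K_{\tilde G}+H)\geq-2\chi(\sO_{\tilde G})\geq-2$. Otherwise, $H|_{\tilde G}\equiv d\ell$, where $\ell$ is a general fiber of the fibration given by the semiample divisor $H$. The image of $\ell$ avoids the singular points of $X$, so $1=(E,G)=d(E\cdot\ell)$ gives $d\leq1$. Again $H\cdot(K_{\tilde G}+H)=dK_{\tilde G}\cdot\ell\geq-2$.

\emph{Step 3. The system $|H|$ has no fixed part, $S_X$ is normal, $K_S\sim0$, and $H^1(S,\sO_S)=0$.}

Let $\Gamma$ be the fixed part. For the moment, let $S_X$ be the generic member of the mobile part. Take a resolution $Y\to X$ on which the mobile part $|M|$ is base point free. By Step 2 and Bertini's theorem, a general member of $|M|$ is $p^eG$ for a prime divisor $G$. These $G$ are linearly equivalent since $H^1(Y,\sO_Y)=0$. So $\dim|G|\geq\dim|p^eG|$, which forces $e=0$. Thus the generic member $S_Y$ of $|M|$ is geometrically integral. It is regular because the universal member is a projective bundle over $Y$.

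Let $S$ be the minimal resolution of the normalization of $S_X$. Since $K_Y+H$ is effective and exceptional, restricting $K_Y+H+M$ to $S_Y$ gives
\[
h^0(S,K_S+H)=h^0(S_Y,K_{S_Y}+H)\geq h^0(X,H)-1\geq g+1.
\]
By adjunction, $K_S+\Theta\sim_{\Q}0$ for an effective $\Q$-divisor $\Theta$ containing the conductor and the pullback of $\Gamma$. Lemma \ref{surface} gives
\[
h^0(S,K_S+H)=\chi(\sO_S)+\tfrac12H\cdot(K_S+H)\leq\chi(\sO_S)+g-1.
\]
Hence $\chi(\sO_S)\geq2$. It follows that $K_S\sim0$, $\Theta=0$, and $H^1(S,\sO_S)=0$. In particular, $\Gamma$ is disjoint from $S_X$. The members of $|H|$ are connected, so $\Gamma=0$. Now $S_X$ is Cohen--Macaulay and regular in codimension one, hence normal. Equality holds in the estimates above. So $h^0(X,H)=g+2$, and $|H|$ restricts to the complete system $|H_S|$, where $H_S=H|_S$.

It remains to prove the assertion on $d\varphi$ and the smoothness of $S$, which implies that $S_X$ is geometrically normal. We may replace $\kappa$ with its separable closure. Then the base of every pencil on $S$ is $\PP^1_\kappa$, as it is a regular curve of genus zero. Let $N$ be the mobile part of $|H_S|$. It is semiample by Zariski's theorem.

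\emph{Step 4. The case $N^2>0$.}

Lemma \ref{surface} gives $2+N^2/2=h^0(S,N)=g+1$, so $N^2=H_S^2$. By the Hodge index theorem, $|H_S|$ has no fixed part. Hence $|H|$ has at most finitely many base points. If $|H_S|$ were composed with a pencil, we would have $2g-2=H_S^2\geq g^2$, which is false. So $W\subset\PP^{g+1}$ is a threefold. Its degree is at least $g-1$, and therefore $\deg\varphi\leq2$. In particular, $\varphi$ is separable.

The intersection $C$ of two general members of $|H|$ is then an integral Gorenstein curve of genus $g$ with $\omega_C=\sO_C(H)$. The Koszul complex shows that $H^0(X,H)\to H^0(C,\omega_C)$ has a two-dimensional kernel, so it is surjective. The sheaf $\omega_C$ is globally generated, and the canonical ring of $C$ is generated in degree one if the canonical map is birational \cite[Appendix]{Fuj83}. Thus $\varphi$ is a morphism. Let $X\to\bar X\to W$ be its Stein factorization. If $\deg\varphi=1$, then the anti-canonical ring of $X$ is generated in degree one and $\bar X=W$. If $\deg\varphi=2$, then $W$ has minimal degree and is normal. In both cases, all residue field extensions of $\bar X\to W$ have degree at most two.

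Over a point of codimension two of $\bar X$, the morphism $X\to\bar X$ is an isomorphism or the minimal resolution of a rational double point. By \cite[Section 24]{Lip69}, the exceptional curves are integral conics over extensions of degree at most three of the residue field, and they meet in points of degree at most three. All these extensions are separable. Consequently, $X$ is a finite disjoint union of smooth locally closed subvarieties, each mapping smoothly onto a smooth locally closed subvariety of $W$. By Bertini's theorem on $W$, the divisor $S_X$ meets each of them transversally. It also avoids the singular points of $X$, so it is smooth.

\emph{Step 5. The case $N^2=0$.}

We have $N\sim gE$, where $|E|$ defines a genus one fibration from $S$ onto a rational normal curve $B$. Thus $W$ is a surface and $B$ is its generic hyperplane section. From $2g-2\geq gH_S\cdot E>0$ we get $H_S\cdot E=1$. Since $p>3$, the generic fiber of $S\to B$ is a smooth elliptic curve. It is a base change of the generic fiber of $Y\to W$, on which $H$ also has degree one. Hence $\varphi$ is separable, and $S$ is the relatively minimal model of $y^2=x^3+ax+b$ with $a,b\in k(W)$.

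A generic hyperplane meets each curve of $W$ in separable points. So the zeros and poles on $B$ of those of $a$, $b$, $4a^3+27b^2$ that are nonzero are $\kappa$-rational. As $p>3$, Tate's algorithm at these points involves only separable equations, and it commutes with base change to $\bar\kappa$. Therefore $S_{\bar\kappa}$ is regular.
\end{proof}

\section{Kawamata--Viehweg vanishing for weak Fano threefolds}
In this section, we prove Theorem \ref{introweak}. We keep the assumptions and notation of Section \ref{secelephant}. We regard $S$ and $S_X$ as surfaces over $\bar\kappa$, and omit base change to $\bar\kappa$ from the notation.

A \emph{model} is a normal projective threefold $Z$ over $k$ with a birational contraction $X\dashrightarrow Z$ such that $K_Z$ is $\Q$-Cartier. It is klt and of Fano type. Divisors on models are taken over $k$, except for the strict transform $S_Z$ of $S_X$.

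The Cartier divisor $S_X$ has rational double points, which are strongly $F$-regular for $p>5$. Hence $(X,S_X)$ is plt \cite[Theorems 3.3 and 4.9]{HW02}. Since $K_X+S_X\sim0$, the pair $(Z,S_Z)$ is crepant birational to $(X,S_X)$. So it is plt, and $S_Z$ is normal by Theorem \ref{BK}. The divisor $K_{S_Z}$ is effective because $S_Z$ is birational to a K3 surface. Therefore the different is zero, $Z$ is smooth at the points of codimension one of $S_Z$ \cite[Theorem 3.36]{Kol13}, and $S$ is the minimal resolution of $S_Z$. In particular, $K_Z\sim-S_Z$ is Cartier outside a finite set.

For a $\Q$-Cartier Weil divisor $D$ on $Z$, its pullback $D_S$ to $S$ is of Weil type, and we have an exact sequence
\begin{equation}\label{restr}
0\to\sO_Z(K_Z+D)\to\sO_Z(D)\to\sO_{S_Z}(D|_{S_Z})\to0.
\end{equation}
Indeed, the first two sheaves are Cohen--Macaulay, so the quotient is reflexive on $S_Z$.

\begin{prop}\label{notbad}
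If $D_S$ is nef and big, then $H^i(S,D_S)=0$ for $i>0$.
\end{prop}
\begin{proof}
Otherwise, $(S,D_S)$ is bad. By Proposition \ref{K3}, $S\simeq S_0\times_k\bar\kappa$ for the superspecial K3 surface $S_0$ over $k$. K3 surfaces have no nonzero vector fields, so their schemes of isomorphisms are unramified. Hence this isomorphism is defined over a finite Galois extension $\kappa'/\kappa$, and the Galois group $G$ acts on $S_0\times_k\kappa'$ diagonally, through a homomorphism $G\to\Aut(S_0)$. After shrinking $\kappa'$, we may assume that this homomorphism is injective.

The divisor $D_S$ is defined over $\kappa$, while all divisor classes and $(-2)$-curves on $S_0\times_k\bar\kappa$ are defined over $k$. So the image of $G$ preserves $D_S$ up to linear equivalence. By Proposition \ref{K3}, $G$ is an elementary abelian $2$-group. It acts on a generator $\omega_0$ of $H^0(S_0,\Omega^2_{S_0})$ through a character $\epsilon\colon G\to\{\pm1\}$.

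Let $\sS\subset X\times\bP$ be the universal member of $|H|$. Let $B$ be the smooth projective $G$-cover of a general line in $\bP$ induced by $\kappa'/\kappa$. Then $\sS_B=\sS\times_{\bP}B$ is birational to $S_0\times B$ over $B$, and $X$ is birational to $X'=(S_0\times B)/G$.

Suppose that $\epsilon$ is trivial. Then $H^2(X',\sO_{X'})\supset H^2(S_0,\sO_{S_0})\neq0$. The tame quotient $X'$ is klt, so both $X$ and $X'$ have rational singularities. This contradicts $H^2(X,\sO_X)=0$.

Suppose that $\epsilon$ is nontrivial. By adjunction, $\omega_{\sS/\bP}$ is the pullback of $\sO_{\bP}(1)$. Thus the $G$-invariant element $\omega_0^{\otimes2}$ is a rational section $Q$ of $\sO_{\bP}(2)$. We claim that $Q$ is regular. Let $t$ be a local coordinate on $B$. The map from the normalization of $\sS_B$ to $S_0\times B$ is defined in codimension one, so $\omega_0\wedge dt$ is a regular section of the dualizing sheaf of this normalization. By the trace map, it is a regular section of $\omega_{\sS_B}$. So $Q$ has no pole on a general line, and the claim follows.

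Thus $Q$ is a quadratic form, and the double cover of $\bP$ corresponding to $\epsilon$ is $\bP'=\{y^2=Q\}$. In particular, $Q$ has rank at least two. The pullback of $\omega_0$ by the projection to $S_0$ descends to a nonzero rational $2$-form $\alpha$ on $\sS'=\sS\times_{\bP}\bP'$. The covering involution sends $\alpha$ to $-\alpha$. Since $|G|$ is prime to $p$, the form $\alpha$ has no pole along any divisor on any normal birational model of $\sS'$.

The fiber of $\sS\to X$ over the generic point is a hyperplane of $\bP$ containing no $k$-point. The restriction of $Q$ to it has the same rank as $Q$ if $Q$ is degenerate, and has rank at least $\dim\bP-1\geq2$ otherwise. Hence the generic fiber of $\sS'\to X$ is a geometrically integral quadric. For a suitable \'etale morphism $U\to X$ from a smooth variety, $\sS'\times_XU$ is therefore birational over $U$ to the product of $U$ and a projective space. Every regular $2$-form on this product comes from $U$. So $\alpha$ is invariant under the covering involution, a contradiction.
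\end{proof}

\begin{lem}\label{relative}
Let $f\colon Z\to Y$ be a contraction from a model to a projective variety such that $\dim Y\leq2$ and $-K_Z$ is $f$-ample. Let $N$ be an $f$-ample $\Q$-Cartier Weil divisor.
\begin{enumerate}
\item $R^1f_*\sO_Z(-N)$ has no nonzero subsheaf with finite support. It is zero if $\dim Y\leq1$.
\item $R^if_*\sO_Z(K_Z+N)$ is zero for $i\geq2$ and has finite support for $i=1$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show $H^1(Z,-N)=0$ when $N$ is ample. Otherwise, Lemma \ref{cover} gives a nonzero section of $\sB_Z(p^eN)$, represented by a rational function $\psi$ with $d\psi\neq0$. Its restriction to $S_Z$ lies in
\[
H^0(S_Z,\sB_{S_Z}(p^eN|_{S_Z}))\subset H^1(S_Z,-p^eN|_{S_Z}),
\]
which is zero by Proposition \ref{notbad} and duality. Hence $d\psi$ restricts to zero on $S_Z$. At a general point $x\in X$, this means that $ds$ is proportional to $d\psi$ for every $s\in H^0(X,H)$ vanishing at $x$. This is impossible, since $d\varphi$ has rank at least two.

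In general, we apply this to $N+f^*M$, where $M$ is a sufficiently ample Cartier divisor on $Y$. Since $f_*\sO_Z(-N)=0$, we get $H^0(Y,R^1f_*\sO_Z(-N)\otimes\sO_Y(-M))=0$. This proves the first assertion of (1). By duality, $H^i(Z,K_Z+N+f^*M)=0$ for $i\geq2$, which proves (2) for $i\geq2$.

If $\dim Y=2$, then the remaining assertion follows from relative vanishing for surfaces, applied over the points of codimension one of $Y$. If $\dim Y=1$, then the generic fiber is a klt Gorenstein, hence canonical, del Pezzo surface. Since $p>3$, the geometric generic fiber $\Phi$ is also canonical \cite[Theorem 3.7]{BT22}. By \cite[Theorem 1.2]{Kaw21} and duality, $H^1(\Phi,-N)=H^1(\Phi,K_\Phi+N)=0$. So both sheaves $R^1f_*$ have finite support.
\end{proof}

\begin{prop}\label{nonbig}
Let $D$ be a nef Weil divisor on a $\Q$-factorial model $Z$. If $D$ is not big, then $H^i(Z,D)=0$ for $i>0$.
\end{prop}
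\begin{proof}
Let $f\colon Z\to Y$ be the contraction given by the semiample divisor $D$. Since $Z$ is of Fano type, $D\sim_{\Q}K_Z+\Delta$ for a klt pair $(Z,\Delta)$. The anti-canonical model of $Z$ over $Y$ is crepant for this pair. By Lemma \ref{compare}, we may replace $Z$ with it. We lose $\Q$-factoriality, but $D$ is still $\Q$-Cartier and $-K_Z$ is now $f$-ample. By Lemma \ref{relative} (2), $R^if_*\sO_Z(D)$ is zero for $i\geq2$ and has finite support for $i=1$. Let $h\colon S\to Y$ be the induced morphism and $\sL=\sO_S(\lfloor D_S\rfloor)$. Then \eqref{restr} gives an exact sequence
\begin{equation}\label{long}
0\to f_*\sO_Z(D)\to h_*\sL\to R^1f_*\sO_Z(K_Z+D)\to R^1f_*\sO_Z(D)\to R^1h_*\sL.
\end{equation}

First, assume $\dim Y=0$. Then $D\sim D_0+D_1$, where $D_0$ is torsion of order prime to $p$ and $D_1$ is torsion of $p$-power order. The cyclic cover $Z'\to Z$ defined by $D_0$ is a klt Fano threefold. Lemma \ref{relative} (2) gives $H^2(Z,jD_0)=0$ for all $j$, so $H^2(Z',\sO_{Z'})=0$. By Lemma \ref{irreg}, $H^1(Z,jD_0)=0$ for all $j$. By duality and \eqref{restr}, $H^1(S_Z,jD_0|_{S_Z})=0$ for all $j$.

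The preimage $S'\subset Z'$ of $S_Z$ is ample, hence connected. It is a normal tame cover of $S_Z$, \'etale in codimension one, with $H^1(S',\sO_{S'})=0$. So its minimal resolution is a K3 surface. The pullback of $D$ to $S'$ has $p$-power order. By Lemma \ref{torsion}, its first cohomology vanishes, and so does the direct summand $H^1(S,D_S)$. Now \eqref{long} and Lemma \ref{relative} (1) give $H^1(Z,D)=0$.

Next, assume $\dim Y=1$, so that $Y\simeq\PP^1$. By Lemma \ref{relative} (1) and \eqref{long}, we have $f_*\sO_Z(D)=h_*\sL$ and $R^1f_*\sO_Z(D)\subset R^1h_*\sL$. The same argument for the zero divisor gives $h_*\sO_S=\sO_Y$, so $h$ is an elliptic fibration. The order of $D$ on the geometric generic fiber of $f$ is prime to $p$. Indeed, this fiber is a canonical del Pezzo surface. An element of order $p$ in its class group would give a root lattice of rank at most eight with determinant divisible by $p^2$, and there is none for $p\geq7$. Hence Lemma \ref{elliptic} applies. It shows that the torsion sheaf $R^1f_*\sO_Z(D)$ is zero and that $H^1(Y,f_*\sO_Z(D))=0$.

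Finally, assume $\dim Y=2$. The generic fiber of $f$ is a conic, so $h$ is generically finite of degree two and $D_S$ is nef and big. After a linear equivalence, $D$ is vertical, and then $D=f^*D_Y$ for a $\Q$-Cartier $\Q$-divisor $D_Y$. The Stein factorization of $h$ is a double cover of $Y$. It shows that $h_*\sL$ is reflexive, and that $f_*\sO_Z(D)=\sO_Y(\lfloor D_Y\rfloor)$ is its invariant part under the covering involution. Hence $h_*\sL=f_*\sO_Z(D)\oplus\mathcal{G}$ with $\mathcal{G}$ reflexive. Relative vanishing for surfaces gives $R^1h_*\sL=0$, so \eqref{long} becomes
\[
0\to\mathcal{G}\to R^1f_*\sO_Z(K_Z+D)\to R^1f_*\sO_Z(D)\to0.
\]
This sequence splits, because $\mathcal{G}$ has depth two and the last term has finite support. By Lemma \ref{relative} (1), the last term is zero. Therefore $H^i(Z,D)=H^i(Y,f_*\sO_Z(D))$ is a direct summand of $H^i(S,D_S)$, which vanishes for $i>0$ by Proposition \ref{notbad}.
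\end{proof}

We are now in a position to prove the main result.

\begin{thm}\label{weak}
Let $X_0$ be a projective canonical threefold such that $-K_{X_0}$ is a nef and big Cartier divisor, and $X_0\dashrightarrow Z$ be a birational contraction to a normal projective threefold. If $p>5$, then Kawamata--Viehweg vanishing holds on $Z$.
\end{thm}
\begin{proof}
Let $X$ be a crepant $\Q$-factorial terminal model of $X_0$. We call a Weil divisor $D$ on a $\Q$-factorial model $Z$ \emph{adjoint} if $D\sim_{\Q}K_Z+\Delta$ for a klt pair $(Z,\Delta)$ with $\Delta$ big. By taking a small $\Q$-factorialization and using Lemma \ref{compare}, it suffices to show that adjoint divisors have no higher cohomology.

Let $t(Z,D)$ be the least integer $t\geq0$ such that $D+tK_Z$ is not pseudo-effective. It exists because $-K_Z$ is big. Suppose that there is a counterexample $(Z,D)$, and choose one for which $(\rho(Z),t(Z,D))$ is lexicographically minimal. We run a $D$-MMP. Each step preserves adjointness and, by Lemma \ref{compare}, the cohomology of $D$. By minimality all steps are flips, and flips preserve $t(Z,D)$. Hence we may assume that $D$ is nef, or that there is a Mori fiber space $f\colon Z\to Y$ such that $-D$ is $f$-ample.

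In the latter case, the big divisors $D-K_Z$ and $-K_Z$ are $f$-ample. Applying Lemma \ref{relative} (1) to $-D$ and Lemma \ref{relative} (2) to $D-K_Z$, we get $R^if_*\sO_Z(D)=0$ for all $i$, a contradiction.

So $D$ is nef, and it is big by Proposition \ref{nonbig}. Then $K_Z+D$ is adjoint and $t(Z,K_Z+D)<t(Z,D)$. By minimality, $H^i(Z,K_Z+D)=0$ for $i>0$. The divisor $D_S$ is nef and big, so $H^i(S,D_S)=0$ for $i>0$ by Proposition \ref{notbad}. Now \eqref{restr} gives $H^i(Z,D)=0$ for $i>0$, again a contradiction.
\end{proof}

\section{A counterexample in characteristic two}
In this section, $p=2$. We take the quotient of $\PP^3$ by the vector field that Maddock \cite{Mad16} used to construct an irregular del Pezzo surface over an imperfect field.

\begin{thm}\label{counter}
There exist a smooth projective threefold $X$ with $-K_X$ nef and $(-K_X)^3=6$, and a nef and big Cartier divisor $L$ on $X$, such that $h^2(X,-L)=1$.
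\end{thm}
\begin{proof}
The derivation $\delta=\sum x_i^2\,\partial/\partial x_i$ of $k[x_0,\dots,x_3]$ has degree one and satisfies $\delta^2=0$. Let $\pi\colon\PP^3\to Z=\Proj(\ker\delta)$ be the quotient, which has degree two. Let $\sL_m$ be the kernel of $\delta\colon\pi_*\sO(m)\to\pi_*\sO(m+1)$. Since $\delta(1/x_i)=1$, a local section $u$ with $\delta u=0$ equals $\delta(u/x_i)$. Thus we have exact sequences
\[
0\to\sL_m\to\pi_*\sO_{\PP^3}(m)\to\sL_{m+1}\to0.
\]
As $\sO_{\PP^3}(-1)$ and $\sO_{\PP^3}(-2)$ have no cohomology, we get
\[
H^2(Z,\sL_{-2})\simeq H^1(Z,\sL_{-1})\simeq H^0(Z,\sO_Z)=k.
\]
The sheaf $\sL_2$ is invertible, with generator $x_i^2$ on $\{x_i\neq0\}$. It is ample, and its inverse is $\sL_{-2}$.

On $\{x_0\neq0\}$, put $t_i=x_i/x_0$ and $u_i=t_i^2+t_i$. The $u_i$ are \'etale coordinates, and $x_0^{-1}\delta=\sum u_i\,\partial/\partial u_i$. The other charts are the same. Hence $Z$ is smooth outside the images of the fifteen $\mathbb{F}_2$-points of $\PP^3$, where it is formally the cone over the Veronese surface. Let $g\colon X\to Z$ be the blow-up of these points, with exceptional divisors $E_j$. Then $X$ is smooth, $Rg_*\sO_X=\sO_Z$, and $K_X=g^*K_Z+\frac12\sum E_j$. The divisor $L$ with $\sO_X(L)=g^*\sL_2$ is nef and big, and $h^2(X,-L)=1$.

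Let $Y\to\PP^3$ be the blow-up of the $\mathbb{F}_2$-points, with exceptional divisors $G_j$, and let $H$ be the hyperplane class. There is a finite morphism $\tilde\pi\colon Y\to X$ of degree two with $\tilde\pi^*E_j=2G_j$. The foliation defined by $\delta$ is isomorphic to $\sO_{\PP^3}(-1)$. The canonical bundle formula for its quotient \cite{Eke87} reads $K_{\PP^3}\sim\pi^*K_Z-H$. Hence
\[
\tilde\pi^*(-K_X)\sim_{\Q}3H-\sum G_j.
\]
The cubics $x_ix_j(x_i+x_j)$ generate the ideal sheaf of the fifteen points, so the right-hand side is base point free. Therefore $-K_X$ is nef and $(-K_X)^3=(27-15)/2=6$.
\end{proof}

\end{document}
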